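\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\vol}{vol}

\title{A short proof of polynomial entropy decay\\
for embeddings with small mixed smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mayer and Ullrich proved that the entropy numbers of embeddings between
Besov and Triebel--Lizorkin spaces of small dominating mixed smoothness decay
like $m^{-(r_0-r_1)}$, without a logarithmic factor. We give a short proof of
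their theorem which needs only the wavelet characterization of the spaces.
No mixed-norm entropy estimate is used, and the cases involving a
Triebel--Lizorkin space follow from the Besov case by one embedding.
Separately, we reprove their matching bounds for
$\ell_p^b(\ell_q^d)\to\ell_r^b(\ell_u^d)$, and we show that the polynomial
rate fails between two Triebel--Lizorkin spaces, a case they left open.
\end{abstract}

\section{Introduction}

Entropy numbers record how accurately the elements of a set can be described
with a given number of bits. For a subset $K$ of a quasi-normed space $Y$ with
unit ball $B_Y$, and for $k\in\N$, one puts
\[
 e_k(K,Y):=\inf\{\varepsilon>0:\ K\text{ is covered by }2^{k-1}
 \text{ translates of }\varepsilon B_Y\}.
\]
For an operator $T:X\to Y$ we write $e_k(T):=e_k(T(B_X),Y)$, and $e_k(X,Y)$ if
$T$ is the identity. The uses of these numbers in spectral theory,
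approximation theory and probability are described in \cite{ET} and
\cite[Chapter 6]{DTU}.

This paper deals with the embeddings
\begin{equation}\label{emb}
 \Id:S^{r_0}_{p_0,q_0}A(\Omega)\to S^{r_1}_{p_1,q_1}A^\dag(\Omega),
 \qquad A,A^\dag\in\{B,F\},
\end{equation}
of Besov ($B$) and Triebel--Lizorkin ($F$) spaces of dominating mixed
smoothness on a bounded domain $\Omega\subset\R^n$. Put $s:=r_0-r_1$. For large
$s$ the rate is $m^{-s}$ times a power of $\log m$, see \cite{Vy,DTU} and, for
recent progress in the uniform norm, \cite{BNU,MT}. We are interested in
\emph{small smoothness},
\begin{equation}\label{small}
 0\le 1/p_0-1/p_1<s\le 1/q_0-1/q_1 .
\end{equation}
Here Vyb\'iral \cite{Vy} obtained, for Besov spaces, the lower bound $m^{-s}$
and the upper bound $m^{-s}(\log m)^\varepsilon$ for every $\varepsilon>0$.
Mayer and Ullrich \cite[Thm.~21]{MU} proved that in fact
\begin{equation}\label{rate}
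 e_m(\Id)\simeq m^{-s}
\end{equation}
for the pair $(B,B)$, for $(B,F)$ if $q_0<p_0$, and for $(F,B)$ if $q_1>p_1$.
This solved Open Problem~6.4 of \cite{DTU}.

Their proof, the only one we know of, starts from the vector-valued Sch\"utt
theorem of Edmunds and Netrusov \cite{EN}, which rests on a covering built from
a dyadic grid. From it they compute, case by case, the entropy numbers of
$\ell_p^b(\ell_q^d)\to\ell_r^b(\ell_u^d)$. Each hyperbolic layer $|j|=\mu$ of
wavelet coefficients is such a mixed-norm space. The layers are then combined
by using the covering again, with different estimates for $2^\mu\le m$ and
$2^\mu>m$. For $(B,F)$ and $(F,B)$ this splitting is repeated, with a different
factorization on each part.

We prove \eqref{rate} without forming layers. The argument has three parts.
\begin{enumerate}
\item[(a)] On a single level $j\in\N_0^n$, rounding the coefficients gives an
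error $\lesssim l^{-s}$ with $l$ bits, uniformly in $j$.
\item[(b)] Up to an exponentially small error, at most $m$ levels matter. A
level on which the function has norm $a_j$ receives about $ma_j^{q_0}$ bits.
The resulting errors add up to $m^{-s}$ because $s\le1/q_0-1/q_1$. The list of
bit counts consists of positive integers with sum at most $3m$, so it costs only
$3m$ further bits.
\item[(c)] The conditions $q_0<p_0$ and $q_1>p_1$ are just what is needed to
factor the whole embedding through a $(B,B)$ embedding that satisfies
\eqref{small}.
\end{enumerate}
The allocation rule in (b) is due to Edmunds and Netrusov. Our contribution is
to apply it once, to the individual levels, to replace their grid by a trivial
count, and to make the reduction (c). Apart from the wavelet characterization,
everything needed for \eqref{rate} is proved below.

\paragraph{Outline.}
Sections~\ref{sec:round} and~\ref{sec:cover} contain three short lemmas. In
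Section~\ref{sec:mixed} we derive the mixed-norm bounds of \cite{MU} from the
third lemma and the scalar theorem of Sch\"utt. The main result,
Theorem~\ref{main}, is proved in Section~\ref{sec:spaces} and does not depend on
Section~\ref{sec:mixed}. We end by showing that \eqref{rate} is false for
$(F,F)$, and without the two conditions in (c), as soon as $n\ge2$.

\paragraph{Notation.}
We write $[b]=\{1,\dots,b\}$, $|j|=j_1+\dots+j_n$, and $\log$ for the natural
logarithm. Constants in $\lesssim$ and $\simeq$ may depend on the exponents, on
$n$ and on $\Omega$, but not on dimensions, levels or the index of an entropy
number. The space $\ell_p^b(X_i)$ consists of all $(x_i)_{i\in[b]}$, $x_i\in X_i$,
with quasi-norm $(\sum_i\|x_i\|_{X_i}^p)^{1/p}$. By $L_p^d$ we denote $\R^d$
with the normalized quasi-norm $|x|_p=(\frac1d\sum_i|x_i|^p)^{1/p}$. The usual
changes apply if $p=\infty$. For $q\le u$ we have
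$|x|_q\le|x|_u\le d^{1/q-1/u}|x|_q$.

\section{Entropy numbers and rounding}\label{sec:round}

For lower bounds we use the following packing argument. Let $E\subset K$ be
finite, and suppose that each point of $E$ is within distance $\varepsilon$ of at
most $N$ points of $E$. A ball of radius $c\varepsilon$ then contains at most $N$
points of $E$, where $c>0$ depends only on the quasi-norm constant of $Y$. Hence
\begin{equation}\label{pack}
 e_k(K,Y)\gtrsim\varepsilon\qquad\text{if }\ \#E>2^{k-1}N .
\end{equation}
Both directions of \eqref{rate} rely on a count of lattice points.

\begin{lemma}\label{count}
Let $0<\tau<q\le\infty$. There is a constant $C=C(\tau,q)$ such that
\[
 \#\{z\in\Z^d:|z|_q\le\rho\}\le2^{Cd\rho^\tau}
 \qquad\text{for all }d\in\N,\ \rho>0 .
\]
\end{lemma}

\begin{proof}
Decreasing $q$ enlarges the set, so we may assume that $q<\infty$ and
$\kappa:=\tau/(q-\tau)>1/q$. Put $\lambda=\rho^{\tau-q}$, so that
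$\lambda\rho^q=\lambda^{-\kappa}=\rho^\tau$. Since $e^{-t}\lesssim t^{-\kappa}$
and $\sum_{\nu\ne0}|\nu|^{-q\kappa}<\infty$, the cardinality is at most
\[
 \sum_{z\in\Z^d}e^{\lambda(d\rho^q-\sum_i|z_i|^q)}
 =e^{d\rho^\tau}\Big(\sum_{\nu\in\Z}e^{-\lambda|\nu|^q}\Big)^d
 \le e^{d\rho^\tau}(1+C'\rho^\tau)^d\le e^{(1+C')d\rho^\tau}.\qedhere
\]
\end{proof}

\begin{lemma}\label{block}
Let $0<q\le u\le\infty$ and $s>1/q-1/u$. Then
$e_l(L_q^d,L_u^d)\lesssim(d/l)^s$ for all $l,d\in\N$.
\end{lemma}

\begin{proof}
For $l=1$ use $|x|_u\le d^s|x|_q$. Let $l\ge2$ and define $\tau$ by
$1/\tau=s+1/u$, so that $\tau<q$. Given $|x|_q\le1$ and $h>0$, round every
coordinate towards zero to a multiple of $h$. This gives $x=hz+y$ with
$z\in\Z^d$, $|z|_q\le1/h$, $|y|_\infty\le h$ and $|y|_\tau\le|x|_q\le1$. Therefore
\[
 |y|_u\le|y|_\infty^{1-\tau/u}|y|_\tau^{\tau/u}\le h^{s\tau}.
\]
By Lemma~\ref{count} at most $2^{Cdh^{-\tau}}$ vectors $z$ occur. Choose
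$h^\tau=Cd/(l-1)$.
\end{proof}

\begin{remark}
Lemma~\ref{block} is a known weak form of Sch\"utt's theorem \cite{Sch}; see
\cite{KV} for the history. Rounding coefficients and counting the outcomes is a
classical way to estimate entropy, used for instance by Birman and
Solomyak \cite{BS}.
\end{remark}

\section{The Edmunds--Netrusov covering without a grid}\label{sec:cover}

Up to constants, the next lemma is \cite[Lem.~2.3]{EN} in the form given in
\cite[Prop.~10]{MU}. Both papers round the norms of the components to a dyadic
grid, whose size then has to be estimated. It is enough to round to integers.

\begin{lemma}\label{alloc}
Let $0<p\le r\le\infty$, let $X_i\hookrightarrow Y_i$, $i\in[b]$, be
quasi-normed spaces, and let $k\ge b$. Then
\[
 e_{6k}\big(\ell_p^b(X_i),\ell_r^b(Y_i)\big)\le3^{1/r}\max_{i\in[b]}\
 \max_{k/b\le l\le k}(l/k)^{1/p-1/r}e_l(X_i,Y_i).
\]
\end{lemma}

\begin{proof}
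Let $D$ exceed the double maximum. For each $i$ and each integer $l\in[k/b,k]$,
cover $(l/k)^{1/p}B_{X_i}$ by $2^{l-1}$ balls in $Y_i$ of radius $D(l/k)^{1/r}$,
and let $\mathcal C_{i,l}$ be the set of their centers. For $x$ in the unit ball
of $\ell_p^b(X_i)$ put
\[
 l_i:=\big\lceil k\max\{\|x_i\|_{X_i}^p,1/b\}\big\rceil
 \qquad(l_i:=\lceil k/b\rceil\ \text{ if }p=\infty).
\]
Then $k/b\le l_i\le k$, $\|x_i\|_{X_i}\le(l_i/k)^{1/p}$ and
$\sum_il_i\le k+k+b\le3k$. So the distance of $x$ from
$\mathcal C_{1,l_1}\times\dots\times\mathcal C_{b,l_b}$ is at most
$D(\sum_il_i/k)^{1/r}\le3^{1/r}D$, and this product has at most $2^{3k-1}$ points.
The vector $(l_1,\dots,l_b)$ is determined by its set of partial sums, which is a
subset of $[3k]$. Hence at most $2^{3k}$ products occur.
\end{proof}

\section{Consequences for mixed-norm balls}\label{sec:mixed}

This section is not needed for the main theorem. We reprove the second result of
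Mayer and Ullrich, \cite[Thm.~13]{MU}. For $N\in\N$ and $t>0$ put
$\varphi_N(t):=\min\{1,t^{-1}\log(e+N/t)\}$. Clearly
\begin{equation}\label{doubling}
 \varphi_N(\lambda t)\le\varphi_N(t)\le\lambda\log(e\lambda)\,
 \varphi_N(\lambda t),\qquad\lambda\ge1.
\end{equation}
Sch\"utt's theorem (\cite{Sch}, with \cite{ET,Ku} for quasi-norms; see also
\cite{KV}) says that for $0<q\le u\le\infty$
\begin{equation}\label{schuett}
 e_l(\ell_q^d,\ell_u^d)\simeq
 \begin{cases}\varphi_d(l)^{1/q-1/u}&:l\le d,\\
 d^{-(1/q-1/u)}2^{-l/d}&:l\ge d.\end{cases}
\end{equation}

\begin{theorem}\label{mixed}
Let $0<p\le r\le\infty$ and $0<q\le u\le\infty$. Put $\alpha=1/p-1/r$,
$\beta=1/q-1/u$ and $e_k=e_k(\ell_p^b(\ell_q^d),\ell_r^b(\ell_u^d))$. For
$k\ge bd$ we have $e_k\simeq b^{-\alpha}d^{-\beta}2^{-k/(bd)}$. For $k\le bd$ the
following holds.
\begin{enumerate}
\item[(i)] If $\alpha>\beta$, then
\[
 e_k\simeq\begin{cases}
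 \max\{\varphi_b(k)^\alpha,\varphi_d(k)^\beta\}&:1\le k\le d,\\
 \max\{\varphi_b(k)^\alpha,(d/k)^\alpha d^{-\beta}\}&:d\le k\le bd.\end{cases}
\]
\item[(ii)] If $\alpha\le\beta$, then
\[
 e_k\simeq\begin{cases}
 \varphi_{bd}(k)^\alpha&:1\le k\le b\log(ed),\\
 b^{-\alpha}\varphi_d(k/b)^\beta&:b\log(ed)\le k\le bd.\end{cases}
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Steps 1--3 treat $k\le bd$, and the first two follow the scheme of \cite{EN}. Put
\[
 G(t)=(t/k)^\alpha\varphi_d(t)^\beta,\qquad
 I=[\max\{1,k/b\},\min\{k,d\}],\qquad M=\max_{t\in I}G(t).
\]
Let $P=\varphi_b(k)^\alpha$ if $k<b$, and $P=0$ otherwise.

\emph{Step 1: $e_{9k}\lesssim P+M$.} By \eqref{schuett},
$(l/k)^\alpha e_l(\ell_q^d,\ell_u^d)\lesssim G(\min\{l,d\})\le M$ for all integers
$l\in[k/b,k]$. For $k\ge b$ the claim is therefore Lemma~\ref{alloc}. For $k<b$
let $\Lambda=\log(e+b/k)$ and $v=\lfloor k/\Lambda\rfloor\le k$. Keep the $v$ rows
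of largest $\ell_q^d$-norm of a matrix in the unit ball. Every other row has norm
at most $(v+1)^{-1/p}$, so deleting those rows causes an error of at most
$(v+1)^{-\alpha}\le P$. There are
$\binom bv\le(eb\Lambda/k)^{k/\Lambda}\le e^{2k}\le2^{3k}$ possible sets of kept
rows. If $v\ge1$, apply Lemma~\ref{alloc} to each set.

\emph{Step 2: $e_k\gtrsim P+M$.} Matrices with one column give
$e_k\ge e_k(\ell_p^b,\ell_r^b)\gtrsim P$. For $t\in I$ put
$v=\lceil k/t\rceil\le b$, $l=2\lceil t\rceil+2$ and
$\varepsilon=\frac12e_{l+1}(\ell_q^d,\ell_u^d)$. Since $t\le l+1\le7t\le7d$, we have
$\varepsilon\simeq\varphi_d(t)^\beta$. A maximal $\varepsilon$-separated set is an
$\varepsilon$-net, so $B_{\ell_q^d}$ contains a set $S$ of $2^l$ points whose
$\ell_u^d$-distances exceed $\varepsilon$. Let $E$ consist of the $2^{lv}$ matrices
whose first $v$ rows lie in $v^{-1/p}S$ and whose other rows vanish. Two of them
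within distance $2^{-1/r}v^{-\alpha}\varepsilon$ differ in at most $v/2$ rows.
So \eqref{pack} applies with $N=2^v2^{lv/2}$, because
$\#E/N=2^{v\lceil t\rceil}\ge2^k$. It gives
$e_k\gtrsim v^{-\alpha}\varepsilon\simeq G(t)$.

\emph{Step 3: evaluation of $P+M$.} If $\alpha>\beta$, then \eqref{doubling} gives
$G(t)\lesssim G(t')$ for $t\le t'$. Hence $M\simeq G(\min\{k,d\})$. For $k\ge b$ we
also have $\varphi_b(k)^\alpha\simeq G(1)\lesssim M$. Thus $P+M$ has the order
stated in (i).

If $\alpha\le\beta$, put $w=\log(ed)$ and note that $\log(e+d/w)\simeq w$. On $[1,w]$
we have $G(t)\simeq(t/k)^\alpha$, which is nondecreasing. On $[w,d]$ we have
$G(t)\simeq k^{-\alpha}t^{\alpha-\beta}(\log(ed/t))^\beta$, which is nonincreasing.
So $M\simeq G(t)$ for the point $t\in I$ closest to $w$. If $k\ge bw$, this point is
$k/b$, and $P=0$. If $k\le bw$, it is $\min\{k,w\}$, and
$P+M\simeq\varphi_{bd}(k)^\alpha$ because $\log(e+bd/k)\simeq w+\log(e+b/k)$. Thus
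$P+M$ has the order stated in (ii).

By \eqref{doubling}, the expressions in (i) and (ii) change by a bounded factor
when $k$ does. They are of order one for $k<9$, and $e_k\le1$. So Steps 1 and 2
prove (i) and (ii).

\emph{Step 4: $k\ge N:=bd$.} Let $\tau=\min\{1,p,q\}$. After normalization, both
mixed norms lie between $|\cdot|_\tau$ and $|\cdot|_\infty$ on $\R^N$. Hence
\[
 e_k(L_\infty^N,L_\tau^N)\le b^\alpha d^\beta e_k\le e_k(L_\tau^N,L_\infty^N).
\]
The right side is $\simeq2^{-k/N}$ by \eqref{schuett}. The left side is
$\gtrsim2^{-k/N}$ by comparing volumes, since $\vol(B_{L_\infty^N})=2^N$ and
$\vol(B_{L_\tau^N})\le\int_{\R^N}e^{N-\sum_i|x_i|^\tau}dx=C^N$.
\end{proof}

\begin{remark}
The table in \cite[Thm.~13]{MU} subdivides these ranges further. For
$k\le\log(bd)$ all expressions are of order one. In (i) the first entry of each
maximum can be omitted if $k\ge b$ or $b\le d$. This gives the cases (i.b) and (i.c)
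of \cite{MU}, and $\beta=0$ gives (i.a). In (ii) the break point is written there as
$b\log d$, which makes no difference for $d\ge2$.
\end{remark}

\section{Polynomial decay for function space embeddings}\label{sec:spaces}

\subsection{Spaces of dominating mixed smoothness}

Let $(\phi_j)_{j\in\N_0^n}$ be a tensor product dyadic decomposition of unity, and
let $r\in\R$ and $0<p,q\le\infty$. A tempered distribution $f$ belongs to
$S^r_{p,q}B(\R^n)$, respectively $S^r_{p,q}F(\R^n)$, if the sequence
$(2^{r|j|}\mathcal F^{-1}[\phi_j\mathcal Ff])_j$ belongs to $\ell_q(L_p)$,
respectively $L_p(\ell_q)$. For $F$-spaces we always assume $p<\infty$. The space
$S^r_{p,q}A(\Omega)$ consists of the restrictions to $\Omega$ and carries the
quotient quasi-norm. See \cite{ST,Vy} for details.

\subsection{Sequence spaces}

We use tensor products $\psi_{j,\nu}$, $j\in\N_0^n$, $\nu\in\Z^n$, of compactly
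supported Daubechies wavelets, normalized so that $\|\psi_{j,\nu}\|_\infty\simeq1$.
Each is located at a box $Q_{j,\nu}$ with side lengths $\simeq2^{-j_i}$ and is
supported in a fixed multiple of that box. The boxes of one \emph{level} $j$ are
congruent and tile $\R^n$. For a sequence $\lambda=(\lambda_{j,\nu})$ put
$\lambda_j=\sum_\nu\lambda_{j,\nu}\chi_{Q_{j,\nu}}$, and define the spaces
$s^r_{p,q}a$, $a\in\{b,f\}$, by
\[
 \|\lambda\|_{s^r_{p,q}b}=\big\|(2^{r|j|}\lambda_j)_j\big\|_{\ell_q(L_p)},\qquad
 \|\lambda\|_{s^r_{p,q}f}=\big\|(2^{r|j|}\lambda_j)_j\big\|_{L_p(\ell_q)}.
\]
The only result we quote in the proof of \eqref{rate} is Vyb\'iral's wavelet
characterization \cite[Chapter 2]{Vy}:

\begin{quote}\itshape
If the wavelets are smooth enough in terms of $r,p,q$, then
$\lambda\mapsto\sum_{j,\nu}\lambda_{j,\nu}\psi_{j,\nu}$ is an isomorphism of
$s^r_{p,q}a$ onto $S^r_{p,q}A(\R^n)$. Its inverse is given by
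$\lambda_{j,\nu}=\langle f,\psi_{j,\nu}\rangle/\|\psi_{j,\nu}\|_2^2$.
\end{quote}

We fix one system that works for both spaces in \eqref{emb}. Let $I_j$ be the set of
all $\nu$ for which $Q_{j,\nu}$ meets a fixed cube, chosen so large that the
remaining wavelets vanish on $\Omega$. Then $d_j:=\#I_j\simeq2^{|j|}$, and all these
boxes lie in one bounded set $\Omega^*$. Let $s^r_{p,q}a(\Omega)$ be the space of
real sequences in $s^r_{p,q}a$ that vanish for $\nu\notin I_j$. For such sequences
$\|\lambda_j\|_{L_p}\simeq|(\lambda_{j,\nu})_{\nu\in I_j}|_p$. H\"older's inequality on
$\Omega^*$ and Minkowski's inequality give the standard embeddings
\begin{equation}\label{sandwich}
 s^r_{\max\{p,q\},q}b(\Omega)\hookrightarrow s^r_{p,q}f(\Omega)
 \hookrightarrow s^r_{\min\{p,q\},q}b(\Omega).
\end{equation}

The passage to function spaces is the usual one. Extend a function from $\Omega$,
expand the extension, and delete the coefficients with $\nu\notin I_j$. This does not
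change the function on $\Omega$ and does not increase the sequence quasi-norm.
Covering real and imaginary parts separately, we obtain for the embedding \eqref{emb}
\begin{equation}\label{up}
 e_{2m}(\Id)\lesssim
 e_m\big(s^{r_0}_{p_0,q_0}a(\Omega),s^{r_1}_{p_1,q_1}a^\dag(\Omega)\big).
\end{equation}
Conversely, the coefficient of a wavelet supported in $\Omega$ is the same for all
extensions. So finite sums of such wavelets satisfy
\begin{equation}\label{low}
 \Big\|\sum\lambda_{j,\nu}\psi_{j,\nu}\Big\|_{S^r_{p,q}A(\Omega)}
 \simeq\|\lambda\|_{s^r_{p,q}a}.
\end{equation}
If all $j_i$ are large, then $\simeq2^{|j|}$ wavelets of level $j$ are supported in
$\Omega$.

\subsection{Entropy numbers}

We start with two Besov spaces.

\begin{proposition}\label{bb}
Let $0<p_0,p_1,q_0,q_1\le\infty$ and $s=r_0-r_1$ satisfy \eqref{small}. Then
\[
 e_m\big(s^{r_0}_{p_0,q_0}b(\Omega),s^{r_1}_{p_1,q_1}b(\Omega)\big)\lesssim m^{-s},
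 \qquad m\in\N .
\]
\end{proposition}

\begin{proof}
Multiply level $j$ by $2^{r_1|j|}$. Up to equivalent quasi-norms, the embedding
becomes $\ell_{q_0}(X_j)\to\ell_{q_1}(Y_j)$, where $X_j$ and $Y_j$ are $\R^{d_j}$ with the
quasi-norms $d_j^s|\cdot|_{p_0}$ and $|\cdot|_{p_1}$. Put $\eta=s-(1/p_0-1/p_1)>0$. By
Lemma~\ref{block} and the comparison of $|\cdot|_{p_0}$ with $|\cdot|_{p_1}$,
\[
 e_l(X_j,Y_j)\lesssim l^{-s},\qquad\|X_j\to Y_j\|\lesssim2^{-\eta|j|},
\]
uniformly in $j$ and $l$. Given $k\in\N$, let $L=\lfloor k^{1/n}\rfloor$ and
$J=\{0,\dots,L-1\}^n$. Since $q_0\le q_1$, deleting the levels outside $J$ causes an
error $\lesssim2^{-\eta L}\lesssim k^{-s}$. Since $\#J\le k$, Lemma~\ref{alloc} applies
to the levels in $J$. Altogether,
\[
 e_{6k}\lesssim k^{-s}+\max_{1\le l\le k}(l/k)^{1/q_0-1/q_1}\,l^{-s}=2k^{-s},
\]
because $s\le1/q_0-1/q_1$. The claim follows by monotonicity.
\end{proof}

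Now we come to the theorem of Mayer and Ullrich. It is stated in \cite{MU} for
$p_1<\infty$; for Besov spaces we also allow infinite values.

\begin{theorem}\label{main}
Let $\Omega\subset\R^n$ be a bounded domain, $0<p_0\le p_1\le\infty$,
$0<q_0<q_1\le\infty$, and
\[
 1/p_0-1/p_1<r_0-r_1\le1/q_0-1/q_1 .
\]
Suppose that $(A,A^\dag)=(B,B)$, or that $(A,A^\dag)=(B,F)$ and
$q_0<p_0\le p_1<\infty$, or that $(A,A^\dag)=(F,B)$ and $q_1>p_1$. Then
\[
 e_m\big(\Id:S^{r_0}_{p_0,q_0}A(\Omega)\to S^{r_1}_{p_1,q_1}A^\dag(\Omega)\big)
 \simeq m^{-(r_0-r_1)},\qquad m\in\N .
\]
\end{theorem}

\begin{proof}
\emph{Step 1: upper bound.} By \eqref{up} we may work with sequence spaces. The pair
$(B,B)$ is Proposition~\ref{bb}.

For $(B,F)$ put $1/q=1/q_0-s$ and $p=\max\{p_1,q\}$. Then $q\le q_1$, so
\eqref{sandwich} gives
$s^{r_1}_{p,q}b(\Omega)\hookrightarrow s^{r_1}_{p_1,q_1}f(\Omega)$. Since $q_0<p_0$,
\[
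 0\le1/p_0-1/p=\max\{1/p_0-1/p_1,\ s+1/p_0-1/q_0\}<s=1/q_0-1/q .
\]
Thus Proposition~\ref{bb} applies to
$s^{r_0}_{p_0,q_0}b(\Omega)\to s^{r_1}_{p,q}b(\Omega)$.

For $(F,B)$ put $1/q=1/q_1+s$ and $p=\min\{p_0,q\}$. Then $q\ge q_0$, so
\eqref{sandwich} gives
$s^{r_0}_{p_0,q_0}f(\Omega)\hookrightarrow s^{r_0}_{p,q}b(\Omega)$. Since $q_1>p_1$,
\[
 0\le1/p-1/p_1=\max\{1/p_0-1/p_1,\ s+1/q_1-1/p_1\}<s=1/q-1/q_1 .
\]
Thus Proposition~\ref{bb} applies to
$s^{r_0}_{p,q}b(\Omega)\to s^{r_1}_{p_1,q_1}b(\Omega)$.

\emph{Step 2: lower bound.} This bound is due to Vyb\'iral \cite{Vy}; here is a proof.
Take a level $j$ with $2^{|j|}\simeq m$ that contains $d=2m$ wavelets
$\psi_1,\dots,\psi_d$ supported in $\Omega$. For $z\in\{0,1\}^d$ put
$f_z=d^{-r_0}\sum_iz_i\psi_i$. On one level the $b$- and $f$-quasi-norms coincide. So
by \eqref{low} the $f_z$ are uniformly bounded in the source space, and the distance of
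$f_z$ and $f_{z'}$ in the target space is $\simeq d^{-s}|z-z'|_{p_1}$. By
Lemma~\ref{count} there is a constant $\rho>0$ such that, for each $z$, at most
$2^{d/2}$ vectors $z'$ satisfy $|z-z'|_{p_1}\le\rho$. Now \eqref{pack} gives
$e_m(\Id)\gtrsim d^{-s}\simeq m^{-s}$.
\end{proof}

Since $S^0_{p_1,2}F(\Omega)=L_{p_1}(\Omega)$ for $1<p_1<\infty$, we recover the answer to
\cite[Open Problem~6.4]{DTU} given in \cite[Cor.~22]{MU}.

\begin{corollary}
If $0<q<p_0\le p_1$, $1<p_1<\infty$ and $1/p_0-1/p_1<r\le1/q-1/2$, then
$e_m(\Id:S^r_{p_0,q}B(\Omega)\to L_{p_1}(\Omega))\simeq m^{-r}$.
\end{corollary}

The pair $(F,F)$ was left open in \cite{MU}. Our last result, which is a complement to
the proof above, shows that the theorem does not extend to it, and that the conditions
$q_0<p_0$ and $q_1>p_1$ cannot be dropped. We make no claim about a matching upper bound.

\begin{proposition}
Let $n\ge2$, $0<p_0\le p_1<\infty$, $0<q_0,q_1\le\infty$ and
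$s=r_0-r_1>1/p_0-1/p_1$. Suppose that $(A,A^\dag)=(F,F)$, or that $(A,A^\dag)=(B,F)$ and
$q_0\ge p_0$, or that $(A,A^\dag)=(F,B)$ and $q_1\le p_1$. Then the embedding \eqref{emb}
satisfies $e_m(\Id)\gtrsim m^{-s}(\log\log m)^s$ for large $m$.
\end{proposition}

\begin{proof}
The spaces increase with $q$, and $S^r_{p,p}B=S^r_{p,p}F$. So it suffices to treat
$(F,F)$. For large $h\in\N$ consider the $h$ levels $(h+i,2h-i,h,\dots,h)$, $i\in[h]$. On
each of them fix $d$ boxes whose wavelets are supported in $\Omega$, where
$d\simeq2^{(n+1)h}$ is a multiple of $h$. For a family $S$ of these boxes put
\[
 N_S=\sum_{Q\in S}\chi_Q,\qquad f_S=d^{-r_0}\sum_{Q\in S}\psi_Q .
\]
Form $S$ by choosing $d/h$ boxes on each level, uniformly and independently. A point lies
in at most one box per level, so $\mathbb E\,2^{N_S(x)}\le(1+1/h)^h\le e$. Call $S$
\emph{good} if $\int_{\Omega^*}2^{N_S}\le2e\vol(\Omega^*)$. By Markov's inequality there are
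at least $\frac12\binom d{d/h}^h\ge\frac12h^d$ good families. For these, every moment of
$N_S$ is uniformly bounded. By \eqref{low}, so is the quasi-norm of $f_S$ in the source
space.

Let $S,S'$ be good, and let $U$ be the union of the boxes in $S\triangle S'$. By
\eqref{low}, the distance of $f_S$ and $f_{S'}$ in the target space is
$\gtrsim d^{-s}\vol(U)^{1/p_1}$. By the Cauchy--Schwarz inequality,
\[
 \#(S\triangle S')\lesssim d\int_U(N_S+N_{S'})\lesssim d\vol(U)^{1/2}.
\]
Hence, for a small constant $c>0$, distance at most $cd^{-s}$ forces
$\#(S\triangle S')\le d/4$. For given $S$ this leaves at most
$\sum_{i\le d/4}\binom{hd}i\le(4eh)^{d/4}$ families $S'$. For large $h$ we have
$\frac12h^d(4eh)^{-d/4}\ge h^{d/2}$, so \eqref{pack} gives $e_m(\Id)\gtrsim d^{-s}$
whenever $m\le\frac12d\log_2h$. The least such $h$ yields $d\simeq m/\log\log m$.
\end{proof}

\end{document}
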